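\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\newtheorem{qn}[thm]{Question}

\begin{document}

\title[Gr\"obner basis bounds by an inductive matching]{Gr\"obner basis degree
bounds on Tor for affine semigroup rings by an inductive Morse matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hersh and Welker showed that a Gr\"obner basis of degree $d$ for the toric
ideal of an affine semigroup $\Lambda$ forces the vanishing, over every field,
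of low-dimensional homology of the intervals of $\Lambda$ and of the
corresponding Tor groups, and that a discrete Morse function exhibits this
vanishing.

\noindent $\triangleright$ We prove the whole theorem by one short induction,
which applies to every $d$ and every term order. It yields a matching whose
critical chains climb by at most $d-1$ generators at each step.

\noindent $\triangleright$ The same induction shows that the critical chains
form a regular language, and it answers a question of Hersh and Welker about
Veronese subrings.
\end{abstract}

\maketitle

\section{Introduction}

Fix nonzero vectors $\alpha_1,\dots,\alpha_n\in\NN^e$ and let $\Lambda$ be the
monoid they generate. Write $\phi(z_1^{a_1}\cdots z_n^{a_n})=\sum a_i\alpha_i$.
For a field $k$, the map $m\mapsto x^{\phi(m)}$ on monomials presents the
semigroup ring as $k[\Lambda]=k[z_1,\dots,z_n]/I_\Lambda$. We order $\Lambda$
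by putting $\mu\le\lambda$ when $\lambda-\mu\in\Lambda$. The order complex of
the open interval $(0,\lambda)$ is denoted $\Delta(0,\lambda)$, and that of
$\Lambda\setminus\{0\}$ is denoted $\Delta(\Lambda)$.

The homology of the complexes $\Delta(0,\lambda)$ computes
$\Tor^{k[\Lambda]}(k,k)$, as Laudal and Sletsj{\o}e observed \cite{LS}. Peeva,
Reiner and Sturmfels \cite{PRS} shelled these complexes using suitable
quadratic Gr\"obner bases. For arbitrary Gr\"obner bases, Hersh and Welker
\cite[Theorem 1.1]{HW} obtained the following result, which we reprove in
Section~\ref{sec-main}.

\begin{thm}[Hersh--Welker]\label{main}
Let $d\ge2$. Suppose that, for some field $k$ and some term order, $I_\Lambda$
has a Gr\"obner basis of degree at most $d$. Then for every field $\KK$ and
every nonzero $\lambda\in\Lambda$,
\begin{itemize}
\item[(i)] $\tilde H_i(\Delta(0,\lambda);\KK)=0$ whenever
$i<-1+\frac{\deg(\lambda)-1}{d-1}$;
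\item[(ii)] $\Tor_i^{\KK[\Lambda]}(\KK,\KK)_\lambda=0$ whenever
$i<1+\frac{\deg(\lambda)-1}{d-1}$.
\end{itemize}
Furthermore, a discrete Morse function on $\Delta(\Lambda)$ gives a free
cellular resolution of $\KK$ over $\KK[\Lambda]$ that has no generator of
homological degree $i$ and multidegree $\lambda$ in the range {\rm(ii)}.
\end{thm}

Here $\deg(\lambda)$ is the least degree of a monomial in $\phi^{-1}(\lambda)$.
When the $\alpha_i$ are the minimal generators of $\Lambda$, this is the length
of a shortest saturated chain from $0$ to $\lambda$. We do not assume that
$\Lambda$ is graded.

The proof in \cite{HW} extends the lexicographic Morse functions of \cite{BH}
to a new class of facet orders, proves that certain gradient paths are unique,
and then cancels critical cells through a long case analysis. None of these
steps occurs below. We construct the final matching directly, and it bounds
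each step of a critical chain separately.

\begin{thm}\label{matching}
Under the hypothesis of Theorem~\ref{main}, the nonempty faces of
$\Delta(\Lambda)$ have an acyclic matching such that matched chains have the
same largest element, and every critical chain $\lambda_1<\dots<\lambda_r$
satisfies
\[
\deg(\lambda_1)=1,\qquad
\deg(\lambda_i-\lambda_{i-1})\le d-1\quad(2\le i\le r).
\]
\end{thm}

We write a chain as a word in standard monomials and prove a slightly more
general statement, in which the first letter is confined to a monomial ideal.
Removing one generator of that ideal splits the words into three classes. Two
are smaller instances of the same problem, and the third is perfectly matched
by moving one bar in or out. The only outside results needed are two general
theorems of discrete Morse theory, stated in Section~\ref{sec-back}.

Two earlier arguments are close to ours. In the standard graded case the bound
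(ii) was stated by Backelin \cite{Ba} and proved by Eisenbud, Reeves and Totaro
\cite[Section 4]{ERT}, following a method of Bruns, Herzog and Vetter
\cite{BHV}. They degenerate to the initial ideal and filter successive syzygy
modules by colon ideals. Our Lemma~\ref{colon} is their lemma on colon ideals.
Their argument produces no Morse function, while ours needs neither the
degeneration nor the syzygy modules. Second, J\"ollenbeck and Welker
\cite[Section 3]{JW} define a matching on the bar resolution of a commutative
algebra with a degree-compatible term order. They split and merge entries, as
Brown \cite{Br} did for rewriting systems. Each stage of their matching is
specified through the cells that survive the earlier stages, and the critical
cells are then described as ``fully attached tuples''. When unwound, our
matching is of the same kind. The contribution here is the inductive statement,
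Proposition~\ref{key}, which delivers the matching, its acyclicity and the
degree bound together. The idea of first sorting chains by a term order is
taken from \cite{PRS,HW}.

Section~\ref{sec-app} recovers the rationality theorem
\cite[Theorem 1.2]{HW} and answers \cite[Question 9.6]{HW}.
Section~\ref{sec-rk} contains two remarks and a question.

\section{Background}\label{sec-back}

\subsection{Discrete Morse Theory: Acyclic Matchings}

Let $X$ be a set of faces of a simplicial complex. For $\sigma,\tau\in X$, draw
an \emph{arrow} $\sigma\to\tau$ if $\tau$ arises from $\sigma$ by deleting one
vertex. A \emph{matching} on $X$ is a set of arrows with no common endpoints.
It is \emph{acyclic} if reversing these arrows creates no directed cycle, and
the unmatched faces are called \emph{critical}. Following Chari \cite{Ch}, as
\cite{HW} does, we specify discrete Morse functions by their acyclic matchings.

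\begin{thm}[Forman \cite{Fo}]\label{forman}
Given an acyclic matching on the nonempty faces of a finite simplicial complex,
the complex is homotopy equivalent to a CW-complex with one $i$-cell for each
critical face of dimension $i$.
\end{thm}

\begin{lem}[Cluster Lemma, see \cite{Jo}]\label{cluster}
Suppose that $X$ is partitioned into linearly ordered classes and that no arrow
leads to a later class. Then a union of acyclic matchings, one on each class,
is an acyclic matching on $X$.
\end{lem}

\begin{proof}
Reversed arrows stay within a class. So a directed path never passes to a later
class, and a cycle would lie in a single class.
\end{proof}

\subsection{Discrete Morse Theory: Cellular Resolutions}

A CW-complex whose cells $\sigma$ carry multidegrees $\gr(\sigma)\in\Lambda$
\emph{supports} a resolution over $\KK[\Lambda]$ if the resolution has one free
generator $e_\sigma$ of multidegree $\gr(\sigma)$ for each cell, and
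$\partial e_\sigma=\sum_\tau[\sigma:\tau]\,x^{\gr(\sigma)-\gr(\tau)}e_\tau$.
Give each chain in $\Delta(\Lambda)$ its largest element as multidegree. For
$\lambda\ne0$, the chains of multidegree at most $\lambda$ form a finite cone
with apex $\lambda$. Hence $\Delta(\Lambda)$ supports a resolution of the
maximal ideal $\mathfrak m=(x^\lambda:\lambda\ne0)$, namely the normalized bar
resolution.

\begin{thm}[Batzies--Welker \cite{BW}]\label{bw}
Suppose that an acyclic matching on the nonempty faces of $\Delta(\Lambda)$
pairs only faces of equal multidegree. Then a free resolution of $\mathfrak m$
is supported by a CW-complex having one cell for each critical face, of the
same dimension and multidegree.
\end{thm}

Appending $\mathfrak m\subset\KK[\Lambda]=F_0$ gives a resolution $F_\bullet$
of $\KK$. For $r\ge1$, the generators of $F_r$ correspond to the critical
chains with $r$ elements.

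\subsection{Standard Monomials}

Fix the field $k$ and the term order $\prec$ of Theorem~\ref{main}, and put
$N=\init_\prec(I_\Lambda)$. By hypothesis $N$ is generated by monomials of
degree at most $d$. A monomial $m$ lies in $N$ exactly when some $m'\prec m$
has $\phi(m')=\phi(m)$. Indeed, such an $m'$ gives $m-m'\in I_\Lambda$.
Conversely, the leading term of an element of $I_\Lambda$ must cancel in
$k[\Lambda]$ against smaller terms. Thus each fibre of $\phi$ contains exactly
one monomial outside $N$, its least element. The field $k$ plays no further
role.

\section{The matching and the degree bounds}\label{sec-main}

\subsection{Chains as words}

\begin{defn}
A \emph{letter} is a monomial $w\ne1$ outside $N$. A \emph{word} is a nonempty
sequence $[w_1|\cdots|w_r]$ of letters, and its \emph{content} is the monomial
$w_1\cdots w_r$.
\end{defn}

Every divisor $\ne1$ of a letter is a letter, and $\phi$ maps the letters
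bijectively onto $\Lambda\setminus\{0\}$. Setting
$\lambda_i=\phi(w_1\cdots w_i)$ therefore identifies words with the nonempty
faces $\lambda_1<\dots<\lambda_r$ of $\Delta(\Lambda)$. Deleting $\lambda_r$
removes the last letter. Deleting $\lambda_i$ with $i<r$ replaces $w_i|w_{i+1}$
by the least monomial in the fibre of $w_iw_{i+1}$. Since $\prec$ is a term
order, we conclude:
\begin{itemize}
\item[$(*)$] \emph{An arrow either makes the content smaller with respect to
$\prec$, or erases a bar between two letters whose product is a letter.}
\end{itemize}
Among words of one content, then, only arrows of the second kind occur.

\subsection{The induction}

\begin{defn}
A set $G$ of letters is \emph{admissible} if its members have degree at most
$d-1$ and none divides another. For a monomial $m\ne1$, let $W(m,G)$ be the set
of words of content $m$ whose first letter is divisible by a member of $G$.
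\end{defn}

For a nonempty admissible set $G$, let $g$ be its $\prec$-largest member and
put
\[
H=G\setminus\{g\},\qquad L=N+(H).
\]
Note that $g\notin L$. Among the letters $u$ with $gu\in L$, let $G'$ be the
set of those that are minimal under divisibility. So a letter $u$ satisfies
$gu\in L$ if and only if it is divisible by a member of $G'$.

\begin{lem}\label{colon}
The set $G'$ is admissible.
\end{lem}

\begin{proof}
Let $u\in G'$. Then $gu$ is divisible by a monomial $f$ that is either a member
of $H$ or a generator of $N$ of degree at most $d$. The monomial
$v=f/\gcd(f,g)$ divides $u$, and $gv\in L$. As $g\notin L$ we have $v\ne1$, so
$u=v$ by minimality. Thus $u$ divides $f$. If $f\in H$, this gives
$\deg u\le d-1$. If $f\in N$, then $u\ne f$ because $u\notin N$, and again
$\deg u\le d-1$.
\end{proof}

\begin{prop}\label{key}
For every monomial $m\ne1$ and every admissible $G$, the set $W(m,G)$ has an
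acyclic matching in which each critical word begins with a member of $G$ and
has all its letters of degree at most $d-1$.
\end{prop}

\begin{proof}
We use induction on $\deg m$ and, for fixed $m$, on $|G|$. If $G$ is empty, so
is $W(m,G)$. Otherwise take $g,H,L,G'$ as above. If $g$ does not divide $m$,
then $W(m,G)=W(m,H)$. If $g=m$, then $W(m,G)$ consists of the word $[g]$, which
we leave critical. In the remaining case, $W(m,G)$ is the disjoint union of
three classes, where $u$ stands for a letter:
\begin{itemize}
\item[(A)] the words whose first letter lies in $(H)$;
\item[(B)] the words $[g|u|\cdots]$ with $gu\in L$;
\item[(C)] the words $[g|u|\cdots]$ and $[gu|\cdots]$ with $gu\notin L$.
\end{itemize}
Erasing a bar in a word of (A) gives a word of (A). In a word of (B), the first
bar can be erased only if $gu\notin N$. Then $gu\in(H)$, and the result is in
(A). Erasing any other bar replaces $u$ by a multiple of $u$, so the result
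stays in (B). No arrow leads to a later class, and by Lemma~\ref{cluster} we
may match the three classes separately.

Class (A) is $W(m,H)$, which is matched by induction.

Dropping the first letter identifies class (B), with its arrows, with
$W(m/g,G')$. This is matched by Lemma~\ref{colon} and induction.

In class (C), match $[g|u|\cdots]$ with $[gu|\cdots]$, leaving the remaining
letters unchanged. Both $g$ and $gu$ are letters here, so this is a perfect
matching. A directed cycle would contain a reversed arrow, and such an arrow
leads from a word with first letter $\ne g$ to a word with first letter $g$.
After that the first letter can never change, because the only arrows that
would change it erase the first bar, and these have been reversed. So there is
no cycle.

The critical words are those of $W(m,H)$, together with those of $W(m/g,G')$
preceded by $g$. They have the required form.
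\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{matching}]
Let $G_0$ be the set of variables outside $N$. It is admissible, and $W(m,G_0)$
is the set of all words of content $m$. Match each $W(m,G_0)$ by
Proposition~\ref{key}. By $(*)$ and Lemma~\ref{cluster}, with the classes
ordered by $\prec$, the union of these matchings is acyclic. Matched words have
the same content $m$, hence the same largest element $\phi(m)$. In a critical
word, $w_1$ is a variable and
$\deg(\lambda_i-\lambda_{i-1})\le\deg w_i\le d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\deg$ is subadditive, a critical chain with $r$ elements and largest
element $\lambda$ has $\deg(\lambda)\le1+(r-1)(d-1)$, that is,
\begin{equation}\label{bound}
r\ \ge\ 1+\frac{\deg(\lambda)-1}{d-1}.
\end{equation}
So in the cellular resolution given by Theorem~\ref{bw}, the module $F_r$ has a
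generator of multidegree $\lambda\ne0$ only if \eqref{bound} holds. This is the
last assertion of the theorem, and tensoring with $\KK$ gives (ii).

In (i) we may assume $\deg(\lambda)\ge2$. Removing $\lambda$ identifies the
chains with largest element $\lambda$ with the faces of $\Delta(0,\lambda)$,
including the empty face. By \eqref{bound} the empty face is not critical, so
it is matched with a vertex. Discard this pair and apply Theorem~\ref{forman}.
Up to homotopy, $\Delta(0,\lambda)$ consists of one vertex together with one
cell of dimension $r-2$ for each critical $r$-element chain ending in
$\lambda$. Now \eqref{bound} gives (i).
\end{proof}

\begin{examp}
Let $\Lambda=\langle2,3\rangle$ with $\phi(y)=2$ and $\phi(z)=3$. For the
lexicographic order with $y\succ z$ we have $N=(y^3)$, and
\[
\{y,z\}'=\{y^2,z\},\qquad\{y^2,z\}'=\{y,z\},\qquad\{z\}'=\emptyset .
\]
The critical words are $[z]$ and the alternating words $[y|y^2|y|y^2|\cdots]$,
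the latter with or without a final letter $z$. There are two of each length, as
in the minimal resolution.
\end{examp}

\section{Applications: a finite state automaton and Veronese subrings}
\label{sec-app}

\begin{cor}
The critical words form a regular language. Their generating function by length
and multidegree is rational, and after adding $1$ it bounds the
Poincar\'e--Betti series of $\KK$ over $\KK[\Lambda]$ coefficientwise.
\end{cor}

\begin{proof}
There are finitely many admissible sets. Take them as states, with $G_0$ as the
initial state. In state $G$, allow exactly the letters $g\in G$, and let $g$
lead to the state $\{h\in G:h\preceq g\}'$. By the recursion in the proof of
Proposition~\ref{key}, the critical words of $W(m,G)$ are exactly the words of
content $m$ that can be read starting from $G$. Rationality follows by the
transfer matrix method, and the bound follows from Theorem~\ref{bw}.
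\end{proof}

Now suppose that $I_\Lambda$ is homogeneous for the standard grading, and let
$\Lambda^{(c)}$ be the submonoid of elements whose degree is divisible by $c$.
It is known algebraically that $\KK[\Lambda^{(c)}]$ is Koszul for $c\ge d-1$
\cite{Ba,ERT}. Hersh and Welker \cite[Question 9.6]{HW} asked for a Morse
theoretic proof when $c=d-1$; see also \cite[Section 5, Problem 3]{BjW}.

\begin{thm}\label{veronese}
Assume the hypothesis of Theorem~\ref{main}, with $I_\Lambda$ homogeneous, and
let $c\ge d-1$. If $\lambda\in\Lambda^{(c)}$ has degree $rc$ with $r\ge2$, then
the interval $(0,\lambda)$ of $\Lambda^{(c)}$ is homotopy equivalent to a wedge
of $(r-2)$-spheres. Moreover, a discrete Morse function gives a linear, hence
minimal, cellular resolution of $\KK$ over $\KK[\Lambda^{(c)}]$.
\end{thm}

\begin{proof}
Repeat Section~\ref{sec-main} using only the letters whose degree is divisible
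by $c$. The words are then the nonempty faces of $\Delta(\Lambda^{(c)})$. Call
a set of letters admissible if its members have degree exactly $c$, and let
$G_0$ consist of all letters of degree $c$. Every letter is divisible by a
member of $G_0$.

Only Lemma~\ref{colon} needs a change. The divisor $v$ of $u$ found there has
degree at most $c$ if $f\in H$. If $f\in N$, then $v\ne f$, so
$\deg v\le d-1\le c$. Since $\deg u\ge c$, some monomial $v'$ of degree $c$ is
a multiple of $v$ and a divisor of $u$. It is a letter with $gv'\in L$, so
$u=v'$ by minimality.

Erasing a bar and splitting $gu$ into $g|u$ both keep all degrees divisible by
$c$. So the proof of Proposition~\ref{key} applies and gives critical words in
which every letter has degree $c$. A critical chain ending in degree $rc$
therefore has exactly $r$ elements. Both assertions now follow as in the proof
of Theorem~\ref{main}.
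\end{proof}

For $d=2$ and $c=1$ this recovers, for standard graded $\Lambda$, the
homotopical Cohen--Macaulay property and the minimal cellular resolution of
\cite[Sections 5 and 6]{HW}.

\section{Some remarks and open questions}\label{sec-rk}

\begin{rk}
In Theorem~\ref{main}, shortest chains cannot be replaced by longest ones. Take
$(\alpha_1,\alpha_2,\alpha_3)=(9,4,6)$ and the lexicographic order with
$z_1\succ z_2\succ z_3$. The binomials $z_1^2-z_3^3$ and $z_2^3-z_3^2$ form a
Gr\"obner basis of degree $3$, because the numbers $9a+4b$ with $0\le a\le1$
and $0\le b\le2$ are distinct modulo $6$. The element $18=4+4+4+6$ has a
saturated chain of length $4$. Yet $\Delta(0,18)$ is disconnected, since $9$ is
an isolated vertex.
\end{rk}

\begin{rk}
Our colon ideals are formed modulo $N$, not in $k[\Lambda]$. Observation $(*)$
is what permits this. In particular, for $d=2$ we do not obtain a Koszul
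filtration of $k[\Lambda]$ itself. For general commutative algebras, a
quadratic Gr\"obner basis does not guarantee one \cite{BNTW}.
\end{rk}

\begin{qn}
The matching above does not come from an ordering of the facets. Are the
intervals in Theorem~\ref{veronese} shellable?
\end{qn}

\end{document}
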